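\documentclass[reqno,12pt]{amsart}
\usepackage[a4paper,hmargin={2.5cm,2.5cm},vmargin={2.5cm,2.5cm}]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{fact}[theorem]{Fact}
\newtheorem{claim}[theorem]{Claim}
\newtheorem*{prob}{Open Problems}
\numberwithin{equation}{section}

\newcommand{\vp}{\varphi}
\DeclareMathOperator{\comp}{comp}

\begin{document}

\title[Size Ramsey numbers for directed paths]{On ordered and oriented size Ramsey numbers for paths}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that for every fixed $q\ge 2$ the $q$-color ordered size Ramsey number of the monotone path with $n$ edges is $\Theta(n^{2q-1}(\ln n)^{1/q})$. We also show that the $q$-color oriented size Ramsey number of the directed path is $\Theta(n^{2q-2}(\ln n)^{2/q})$, which was known only for $q=2$.
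\end{abstract}

\maketitle

\section{Introduction}

Let $P_n$ denote the directed path with $n$ edges. For a digraph $G$, the notation $G\to(P_n)_q$ means that no coloring of its edges with $q$ colors avoids a monochromatic copy of $P_n$. The \textbf{oriented size Ramsey number} $\vec r_q(P_n)$ is the least number of edges in an oriented graph $G$, i.e.\ a digraph without antiparallel edges, such that $G\to (P_n)_q$. If $G$ is required to be acyclic, we get the \textbf{ordered size Ramsey number} $\tilde r_q(P_n)$. Equivalently, in the latter case the vertices of $G$ are linearly ordered and one looks for a monochromatic monotone path.

For undirected paths the size Ramsey number is linear in $n$ by a theorem of Beck~\cite{Beck}, but both numbers above are much larger. The ordered one was studied by Balogh, Clemen, Heath, and Lavrov~\cite{BCHL}, whose estimates give
\begin{equation}\label{eq:BCHL}
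n^3/8\le \tilde r_2(P_n)\le Cn^3(\ln n)^3
\end{equation}
for an absolute constant $C$. As far as we know, the order of magnitude of $\tilde r_q(P_n)$ has remained open for every $q\ge2$. Our first result determines it and shows that neither side of \eqref{eq:BCHL} is sharp.

\begin{theorem}\label{thm:ord}
For every fixed $q\ge 2$ we have
$$\tilde r_q(P_n)=\Theta\big(n^{2q-1}(\ln n)^{1/q}\big)\,.$$

In particular, $\tilde r_2(P_n)=\Theta\big(n^3\sqrt{\ln n}\big)$.
\end{theorem}

The problem for oriented graphs is older. Ben-Eliezer, Krivelevich, and Sudakov~\cite{BKS} proved that for every $q\ge2$ there are positive constants $c$ and $C$ such that
$$\frac{c\,n^{2q-2}(\ln n)^{1/(q-1)}}{(\ln\ln n)^{(q+1)/(q-1)}}\le \vec r_q(P_n)\le Cn^{2q-2}(\ln n)^2\,.$$
For two colors this gap has been closed. Buci\'c, Letzter, and Sudakov~\cite{BLS} showed that $\vec r_2(P_n)=O(n^2\ln n)$, and Letzter and Sudakov~\cite{LS} gave the matching lower bound. For $q\ge 3$ the best estimates we know of come from the same papers, and they place the exponent of $\ln n$ between $1/(q-1)$ and $1$. The correct exponent lies strictly inside this interval.

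\begin{theorem}\label{thm:ori}
For every fixed $q\ge 3$ we have
$$\vec r_q(P_n)=\Theta\big(n^{2q-2}(\ln n)^{2/q}\big)\,.$$
\end{theorem}

The construction behind Theorem~\ref{thm:ord} resembles those of Bednarska-Bzd\k{e}ga and {\L}uczak~\cite{BL}. They assemble sparse Ramsey graphs for undirected cycles from small pieces, cliques or random graphs, each of which is responsible only for a local property. In their bound for the restricted size Ramsey number the pieces are arranged along a binary tree, and the proof climbs this tree, controlling what is lost whenever two subtrees are merged. All levels of their tree cost about the same number of edges, which results in a logarithmic factor. We climb such a tree too, but instead of the length of a cycle we follow the number of distinct Erd\H{o}s--Szekeres labels. For this quantity merging becomes cheaper, per vertex, as the two halves grow. Thus the costs of the levels form a geometric series, and the size of the graph is determined by the cliques at the leaves. Let us add that random bipartite graphs placed at dyadic scales were used to force long directed paths already by Erd\H{o}s, Graham, and Szemer\'edi~\cite{EGS}.

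Throughout the paper $q\ge2$ is fixed, $n$ is large enough, and
$$\lambda=(\ln n)^{1/q}\,.$$
Constants may depend on $q$, and we make no attempt to optimize them. The edge $uv$ is directed from $u$ to $v$, while degrees, neighbors, and components refer to the underlying undirected graph.

We proceed as follows. In Section~\ref{s:tour} we introduce the labelings used in all our arguments and prove a result on the random tournament, in which all edges are directed uniformly and independently. It is a multicolor counterpart of the main theorem of~\cite{BLS}.

\begin{theorem}\label{thm:tour}
Let $q\ge 3$ and let $T$ be the random tournament on $\lceil 50q4^q n^{q-1}\lambda\rceil$ vertices. Then $T\to(P_n)_q$ with probability tending to $1$ as $n\to\infty$.
\end{theorem}

Counting the edges of $T$ gives the upper bound in Theorem~\ref{thm:ori}. The lower bounds in Theorems~\ref{thm:ord} and~\ref{thm:ori} are proved together in Section~\ref{s:lower}, and the upper bound in Theorem~\ref{thm:ord} is proved in Section~\ref{s:upper}. The last section contains a remark on the off-diagonal case and some open problems.

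\section{Proof of Theorem~\ref{thm:tour}}\label{s:tour}

Let $Q_n=\{0,1,\dots,n-1\}^q$. For $x,y\in\mathbb Z^q$ we write $x\succeq y$ if $x_i\ge y_i$ for all $i$, and $x\succ y$ if, in addition, $x\ne y$. For a finite set $B\subseteq \mathbb Z^q$, let $\comp(B)$ be the number of pairs $(x,y)\in B^2$ with $x\succ y$. A \textbf{cube of side $L$} is a product of $q$ intervals, each consisting of $L$ consecutive integers.

Given a digraph $G$ and a labeling $\vp=(\vp_1,\dots,\vp_q)\colon V(G)\to Q_n$, we call an edge $uv$ \textbf{inverted} if $\vp(u)\succeq\vp(v)$. A labeling without inverted edges is \textbf{admissible}. Let $\rho(G)$ be the least $n\ge0$ for which $G$ has an admissible labeling with values in $Q_n$. The following observation goes back to Seidenberg's proof~\cite{Sei} of the Erd\H{o}s--Szekeres theorem.

\begin{fact}\label{f:label}
If $\rho(G)\le n$, then $G\not\to(P_n)_q$. If $G$ is acyclic, then the converse holds as well.
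\end{fact}

\begin{proof}
Given an admissible labeling $\vp\colon V(G)\to Q_n$, color each edge $uv$ with some $i$ for which $\vp_i(u)<\vp_i(v)$. Then each monochromatic path has at most $n-1$ edges. Conversely, suppose that an acyclic digraph is colored with no monochromatic $P_n$, and let $\vp_i(v)$ be the length of a longest path of color $i$ ending at $v$. Then $\vp_i$ strictly increases along the edges of color $i$, so $\vp$ is admissible.
\end{proof}

If $G$ contains cycles, a coloring without a monochromatic $P_n$ need not give an admissible labeling. It does give one in which few inverted edges join vertices with close labels. To show this we use depth-first search, which was applied to this problem already in~\cite{BKS}.

\begin{lemma}\label{l:dfs}
Let $T$ be a tournament such that $T\not\to(P_n)_q$. Then there is an injective labeling $\vp\colon V(T)\to Q_n$ with the following property. If $S\subseteq V(T)$ and $\vp(S)$ is contained in a cube of side $L$, then $S$ spans at most $qL|S|$ inverted edges.
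\end{lemma}

\begin{proof}
Fix a coloring with no monochromatic $P_n$, and let $T_i$ be the spanning subgraph formed by the edges of color $i$. Run depth-first search on $T_i$, and let $F_i\subseteq T_i$ be the resulting rooted spanning forest, whose edges lead from parents to children. An edge $uv$ of $T_i$ is a back edge if $v$ is an ancestor of $u$ in $F_i$. For every other edge $uv$ of $T_i$ the search finishes $v$ before it finishes $u$. Hence, deleting all back edges, we get an acyclic digraph $T'_i\supseteq F_i$. Let $\vp_i(v)\le n-1$ be the length of a longest path of $T'_i$ ending at $v$.

The function $\vp_i$ strictly increases along the edges of $T'_i$. In particular, it strictly increases along the paths of $F_i$, and so it strictly decreases along back edges. Thus the ends of each edge of color $i$ differ in the $i$th coordinate and, since $T$ is a tournament, $\vp$ is injective.

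Now let $\vp(S)$ be contained in a cube of side $L$, and let $u\in S$. If $uv$ is an inverted edge of color $i$, then it is a back edge, so $v$ is an ancestor of $u$ in $F_i$. These ancestors have distinct values of $\vp_i$, so at most $L$ of them lie in $S$. Consequently, at most $qL$ inverted edges lead from $u$ to $S$.
\end{proof}

In a random tournament, on the other hand, many comparable pairs force many inverted edges.

\begin{lemma}\label{l:random}
With probability tending to $1$ as $n\to\infty$, the random tournament $T$ on $N\le n^q$ vertices has the following property. For every $S\subseteq V(T)$ and every injective $\vp\colon S\to Q_n$ with $\comp(\vp(S))\ge 24q|S|\ln n$, the set $S$ spans at least $\comp(\vp(S))/4$ inverted edges.
\end{lemma}

\begin{proof}
Fix such $S$ and $\vp$, with $|S|=s\ge1$, and let $M=\comp(\vp(S))$. The number of inverted edges in $S$ has the binomial distribution with parameters $M$ and $1/2$. By Hoeffding's inequality, it is smaller than $M/4$ with probability at most $e^{-M/8}\le n^{-3qs}$. There are at most $(Nn^q)^s\le n^{2qs}$ choices of $S$ and $\vp$, so the property fails with probability at most $\sum_{s\ge1}n^{-qs}=o(1)$.
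\end{proof}

It remains to bound the size of a set which locally contains few comparable pairs.

\begin{lemma}\label{l:cells}
Let $q\ge3$ and $X\subseteq Q_n$. Suppose that for every $L$ and every $B\subseteq X$ contained in a cube of side $L$ we have
\begin{equation}\label{eq:local}
\comp(B)\le 4q|B|(L+6\ln n)\,.
\end{equation}
Then $|X|<50q4^qn^{q-1}\lambda$.
\end{lemma}

\begin{proof}
In this proof $L$ is always a power of two. A \textbf{cell of width $L$} is a set
$$\{x\in\mathbb Z^q:\ x_i-x_q\in J_i\ \text{ for } i<q,\ \text{ and }\ x_q\in J_q\}\,,$$
where $J_1,\dots,J_{q-1}$ are intervals of $L$ integers and $J_q$ is an interval of $4L$ integers. Such a cell has $4L^q$ points and is contained in a cube of side $5L$. Let $m(L)$ be the largest number of points of $X$ in a cell of width $L$.

\begin{claim}\label{cl:rec}
For $L\ge2$ we have $m(L)\le 2^{q-1}m(L/2)+96q(L+\ln n)$.
\end{claim}

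\begin{proof}
Let $B\ne\emptyset$ be the set of points of $X$ in a cell of width $L$. If $x,y\in B$ and $x_q-y_q\ge L$, then $x\succ y$, because for every $i<q$
$$x_i-y_i=(x_i-x_q)-(y_i-y_q)+(x_q-y_q)\ge -(L-1)+L>0\,.$$
Choose an integer $\mu$ such that each of the inequalities $x_q\le\mu$ and $x_q\ge\mu$ holds for at least half of the points of $B$. Let $z$ be the number of points $x\in B$ with $|x_q-\mu|\ge L$. Each of them is comparable with at least $|B|/2$ other points of $B$. Thus, by \eqref{eq:local},
$$z|B|/4\le\comp(B)\le 4q|B|(5L+6\ln n)\,,$$
and so $z\le 96q(L+\ln n)$. The last coordinates of the remaining points of $B$ lie in an interval of $2L$ integers. Halving each of $J_1,\dots,J_{q-1}$, we cover these points by $2^{q-1}$ cells of width $L/2$.
\end{proof}

Let $L_0$ and $L_1$ be the powers of two for which $\lambda\le L_0<2\lambda$ and $2n\le L_1<4n$. The whole of $Q_n$ lies in one cell of width $L_1$, so $|X|=m(L_1)$. We divide the inequality of Claim~\ref{cl:rec} by $L^{q-1}$ and sum over $L=2L_0,4L_0,\dots,L_1$. Since $m(L_0)\le4L_0^q$ and $q\ge3$, we get
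\begin{align*}
\frac{|X|}{L_1^{q-1}}&\le 4L_0+96q\sum_{L\ge 2L_0}\Big(\frac1{L^{q-2}}+\frac{\ln n}{L^{q-1}}\Big)\\
&\le 8\lambda+96q\Big(1+\frac{\ln n}{\lambda^{q-1}}\Big)=8\lambda+96q(1+\lambda)\le 200q\lambda\,.
\end{align*}
As $L_1<4n$, the assertion follows.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:tour}]
The tournament $T$ has at most $n^q$ vertices, so we may assume that it has the property from Lemma~\ref{l:random}. Suppose that $T\not\to(P_n)_q$. Take the labeling $\vp$ given by Lemma~\ref{l:dfs} and put $X=\vp(V(T))$. If $B\subseteq X$ is contained in a cube of side $L$, then, by these two lemmas, either $\comp(B)<24q|B|\ln n$, or $\comp(B)/4\le qL|B|$. In both cases \eqref{eq:local} holds. Hence Lemma~\ref{l:cells} gives $|V(T)|=|X|<50q4^qn^{q-1}\lambda$, a contradiction.
\end{proof}

\section{Lower bounds for $\tilde r_q(P_n)$ and $\vec r_q(P_n)$}\label{s:lower}

In view of Fact~\ref{f:label}, we have to show that $\rho(G)\le n$ whenever $G$ has few edges. As in~\cite{BKS,LS}, we split $G$ into simple acyclic pieces and combine their colorings, and in the ordered case we also cut the vertex set into intervals, as in~\cite{BCHL}. We begin with three rules for building admissible labelings.

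\begin{fact}\label{f:rules}
Let $G$ be a digraph and let $a,h,k$ be positive integers.
\begin{enumerate}
\item[(i)] If $G$ is acyclic and its components have at most $h^q$ vertices each, then $\rho(G)\le h$.
\item[(ii)] If $V(G)$ is partitioned into $U$ and $W$, then $\rho(G)\le\rho(G[U])+\rho(G[W])$.
\item[(iii)] Let $V(G)$ be partitioned into $I_0,\dots,I_{a-1}$ so that no edge leads from $I_j$ to $I_i$ for $i<j$. If each $I_i$ can be partitioned into at most $k^{q-1}$ sets $S$ with $\rho(G[S])\le h$, then
$$\rho(G)\le h\big(a+(q-1)(k-1)\big)\,.$$
\end{enumerate}
\end{fact}

\begin{proof}
For (i), list the vertices of each component in a topological order and label them with the elements of $Q_h$ taken in the lexicographic order.

For (ii), take optimal labelings of $G[U]$ and $G[W]$. Add $\rho(G[W])$ to the first coordinate on $U$, and $\rho(G[U])$ to the second coordinate on $W$. Then each label used on $U$ is incomparable with each label used on $W$.

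For (iii), index the parts of $I_i$ by distinct vectors $z\in\{0,\dots,k-1\}^{q-1}$. To the part $S\subseteq I_i$ with index $z$ assign the point
$$\psi(S)=\Big(z_1,\dots,z_{q-1},\ i+\sum_{j=1}^{q-1}(k-1-z_j)\Big)\in Q_{a+(q-1)(k-1)}\,.$$
Different parts get different points, and the coordinates of $\psi(S)$ add up to $i+(q-1)(k-1)$. Thus, if an edge leads from $S$ to another part $S'$, then $\psi(S')$ is larger than $\psi(S)$ in some coordinate. Now label each $v\in S$ with $h\psi(S)+\vp_S(v)$, where $\vp_S\colon S\to Q_h$ is admissible for $G[S]$. This labeling of $G$ is admissible.
\end{proof}

We call a set of vertices \textbf{$t$-scattered} if it induces an acyclic digraph whose components have at most $t$ vertices each. The next lemma is the source of the logarithmic factors in both lower bounds. The pigeonhole step in its proof is of the kind used by Erd\H{o}s and Szemer\'edi~\cite{ES} and by Bollob\'as and Erd\H{o}s~\cite{BE}; a related lemma on acyclic sets is the main tool of~\cite{LS}.

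\begin{lemma}\label{l:scatter}
Let $g\ge4$ and $t\ge1$ be integers and let $\Delta\ge g^{2t}$. Let $G$ be an oriented graph with at most $g\Delta$ vertices and maximum degree at most $\Delta$. Then $V(G)$ can be partitioned into at most $7\Delta(\ln g)/t$ sets which are $t$-scattered.
\end{lemma}

\begin{proof}
We use the well-known fact that any $2^t$ vertices of an oriented graph contain an acyclic set of size $t$. (Extend the graph to a tournament, pick a vertex, and apply induction to the larger of its in- and out-neighborhoods.)

\begin{claim}\label{cl:exchange}
Every set $U\subseteq V(G)$ with $|U|\ge\Delta$ contains a $t$-scattered set of size at least $t|U|/(4\Delta)$.
\end{claim}

\begin{proof}
Let $S$ be a largest $t$-scattered subset of $U$, and suppose that $|S|<t|U|/(4\Delta)$. Then $|S|<tg/4$ and $|S|<|U|/4$. At most $|S|\Delta/t<|U|/4$ vertices have $t$ or more neighbors in $S$. Hence at least $|U|/2\ge g^{2t}/2$ vertices of $U\setminus S$ have fewer than $t$ neighbors in $S$. The number of their possible neighborhoods in $S$ is at most
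$$\sum_{i<t}\binom{|S|}{i}\le\Big(\frac g4\Big)^t\Big(1+\frac4g\Big)^{|S|}\le\Big(\frac{eg}4\Big)^t\le g^t\,.$$
So at least $g^t/2\ge2^t$ of these vertices have the same neighborhood $Y$ in $S$, where $|Y|<t$. Choose among them an acyclic set $Z$ of size $t$. There are no edges between $Z$ and $S\setminus Y$, so $(S\setminus Y)\cup Z$ is a $t$-scattered set larger than $S$, a contradiction.
\end{proof}

As long as at least $\Delta$ vertices are left, we remove a set given by Claim~\ref{cl:exchange}. After $j$ steps at most $g\Delta\exp(-jt/(4\Delta))$ vertices remain, so we make at most $4\Delta(\ln g)/t+1$ such steps. Next we remove acyclic sets of size $t$ as long as possible, which takes at most $\Delta/t$ steps. Fewer than $2^t\le\Delta/t$ vertices are left, and each of them forms a set on its own. Altogether we use at most $(4\ln g+3)\Delta/t\le7\Delta(\ln g)/t$ sets.
\end{proof}

\begin{cor}\label{c:rho}
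Let $g\ge4$ and $a,h\ge1$ be integers and let $\Delta\ge g^{2h^q}$. Let $G$ be an oriented graph with maximum degree at most $\Delta$. Suppose that $V(G)$ is partitioned into sets $I_0,\dots,I_{a-1}$, of size at most $g\Delta$ each, so that no edge leads from $I_j$ to $I_i$ for $i<j$. Then
$$\rho(G)\le ah+q\Big(\frac{7\Delta\ln g}{h}\Big)^{1/(q-1)}\,.$$
\end{cor}

\begin{proof}
Apply Lemma~\ref{l:scatter} with $t=h^q$ to each $G[I_i]$. Then use parts (i) and (iii) of Fact~\ref{f:rules} with $k=\big\lceil(7\Delta h^{-q}\ln g)^{1/(q-1)}\big\rceil$.
\end{proof}

\begin{proof}[Proof of the lower bounds in Theorems~\ref{thm:ord} and~\ref{thm:ori}]
Let $0<\gamma<1$ be a small constant which depends only on $q$, and put $D=\gamma n^{q-1}\lambda$. Let $G$ be an oriented graph with $m$ edges. It is enough to show that $\rho(G)\le n$ in each of the following two cases:
\begin{enumerate}
\item[(a)] $G$ is acyclic and $m\le\gamma D^2n/\lambda=\gamma^3n^{2q-1}\lambda$;
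\item[(b)] $m\le D^2/2=\gamma^2n^{2q-2}\lambda^2/2$.
\end{enumerate}

Put $s=\lceil\log_2\lambda\rceil$ and, for $i=1,\dots,s$, let
$$\Delta_i=2^{1-i}D,\qquad g_i=8^i,\qquad h_i=\lfloor\lambda/(3i)\rfloor\,.$$
We split $V(G)$ according to the degrees in $G$. The set $V_0$ consists of the vertices of degree larger than $D$. For $1\le i\le s$, the set $V_i$ consists of those whose degree lies in $(\Delta_i/2,\Delta_i]$. The remaining vertices have degree at most $2^{-s}D\le\gamma n^{q-1}$ and form $V_{s+1}$.

Let first $1\le i\le s$. Since $n$ is large, we have $\lambda\ge3s$, so $h_i\ge1$ and $h_i\ge\lambda/(6i)$. Moreover, $\Delta_i\ge\gamma n^{q-1}\ge\sqrt n$, and thus
$$2h_i^q\ln g_i\le\frac{2i\ln8}{(3i)^q}\,\ln n\le\frac{\ln n}2\le\ln\Delta_i\,,$$
i.e.\ $\Delta_i\ge g_i^{2h_i^q}$. Counting degrees gives $|V_i|\le4m/\Delta_i$, so
$$\frac{|V_i|}{g_i\Delta_i}\le\frac{2^{-i}m}{D^2}\,.$$
In case (b) this ratio is smaller than $1$, and Corollary~\ref{c:rho} applies to $G[V_i]$ with $a=1$. In case (a) we cut a topological order of $G[V_i]$ into intervals of $\lfloor g_i\Delta_i\rfloor$ vertices, the last one possibly shorter, and the corollary applies with $a\le1+2^{1-i}\gamma n/\lambda$. In both cases $ah_i\le\lambda+2^{-i}\gamma n$. Furthermore,
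$$\frac{7\Delta_i\ln g_i}{h_i}\le 84(\ln 8)\,i^22^{-i}\gamma n^{q-1}\le175\,i^22^{-i}\gamma n^{q-1}\,.$$
Consequently,
\begin{equation}\label{eq:class}
\rho(G[V_i])\le\lambda+2^{-i}\gamma n+qn\big(175\,i^22^{-i}\gamma\big)^{1/(q-1)}\,.
\end{equation}

Now consider $V_0$, which has at most $2m/D$ elements. In case (a) this number is at most $2\gamma^2n^q$, so Fact~\ref{f:rules}(i) gives
$$\rho(G[V_0])\le1+(2\gamma^2)^{1/q}n\,.$$
In case (b) we have $|V_0|\le D=\Delta_1$, so the maximum degree of $G[V_0]$ is at most $\Delta_1$ as well. Hence Corollary~\ref{c:rho} applies to $G[V_0]$ with $\Delta_1$, $g_1$, $h_1$, and $a=1$, and $\rho(G[V_0])$ is bounded by the right-hand side of \eqref{eq:class} for $i=1$.

Finally, a greedy coloring splits $V_{s+1}$ into at most $2\gamma n^{q-1}$ independent sets. By Fact~\ref{f:rules}(iii) with $a=h=1$,
$$\rho(G[V_{s+1}])\le1+q(2\gamma)^{1/(q-1)}n\,.$$

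We add these estimates using Fact~\ref{f:rules}(ii). The series $\sum_i(i^22^{-i})^{1/(q-1)}$ converges, and $2/q\ge1/(q-1)$. Thus
$$\rho(G)\le C\gamma^{1/(q-1)}n+(s+1)\lambda+2\,,$$
where $C$ depends only on $q$. If $\gamma$ is chosen so that $C\gamma^{1/(q-1)}\le1/2$, then $\rho(G)\le n$ for all large $n$.
\end{proof}

\section{Upper bound for $\tilde r_q(P_n)$}\label{s:upper}

By Fact~\ref{f:label}, we need a sparse acyclic digraph which has no admissible labeling with values in $Q_n$. An admissible labeling of a transitive tournament is injective, so the transitive tournament on $n^q+1$ vertices has no such labeling, but it has too many edges. We use small tournaments instead, and merge them along a binary tree so that each admissible labeling remains almost injective.

Merging is cheap because a subset of $Q_n$ with many more than $n^{q-1}$ points contains many comparable pairs.

\begin{lemma}\label{l:super}
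Let $L$ be a positive integer. If $B\subseteq Q_n$ and $|B|\ge q2^qLn^{q-1}$, then $\comp(B)\ge|B|L^q/2$.
\end{lemma}

\begin{proof}
The assumption implies that $L\le n$, so $k=\lceil n/L\rceil\le2n/L$. Cover $Q_n$ by the disjoint cubes $Lz+Q_L$, where $z\in Q_k$. We say that two of these cubes lie on the same diagonal if their indices differ by a multiple of $(1,\dots,1)$. Each diagonal contains a cube whose index has a zero coordinate, so there are at most $qk^{q-1}$ diagonals. By the Cauchy--Schwarz inequality, the number of pairs $(x,y)\in B^2$ whose cubes lie on the same diagonal is at least
$$\frac{|B|^2}{q(2n/L)^{q-1}}\ge2|B|L^q\,.$$
In at most $|B|L^q$ of these pairs both points belong to one cube. In each of the others either $x\succ y$ or $y\succ x$, and by symmetry the former holds for half of them.
\end{proof}

The next lemma provides the graphs which we place at the inner vertices of the tree.

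\begin{lemma}\label{l:connector}
Let $N\le2n^q$ and $L$ be positive integers such that $p=10q(\ln n)/L^q\le1$. Let $U$ and $W$ be disjoint sets of size $N$. Then there is a digraph $F$ on $U\cup W$ with at most $2pN^2$ edges, all directed from $U$ to $W$, such that every admissible labeling $\vp\colon V(F)\to Q_n$ satisfies
$$|\vp(U)\cap\vp(W)|<q2^qLn^{q-1}\,.$$
\end{lemma}

\begin{proof}
Put $b=q2^qLn^{q-1}$, and include each edge from $U$ to $W$ in $F$ independently with probability $p$. Consider a set $B\subseteq Q_n$ of size $b$ together with injections $f\colon B\to U$ and $f'\colon B\to W$. We call the triple $(B,f,f')$ bad if $F$ contains no edge from $f(x)$ to $f'(y)$ with $x\succ y$. By Lemma~\ref{l:super}, a given triple is bad with probability at most $\exp(-pbL^q/2)=n^{-5qb}$. There are at most $(n^qN^2)^b\le(4n^{3q})^b$ triples, so a bad one exists with probability at most $(4n^{-2q})^b\le1/4$. By Markov's inequality, $F$ has more than $2pN^2$ edges with probability at most $1/2$. Hence we can fix $F$ with at most $2pN^2$ edges and no bad triple.

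Suppose that $\vp(U)\cap\vp(W)$ contains a set $B$ of size $b$. For each $x\in B$ choose vertices $f(x)\in U$ and $f'(x)\in W$ with label $x$. The triple $(B,f,f')$ is not bad, so $F$ has an inverted edge and $\vp$ is not admissible.
\end{proof}

\begin{proof}[Proof of the upper bound in Theorem~\ref{thm:ord}]
Let $\ell=\lceil(10q\ln n)^{1/q}\rceil$ and, for $j\ge0$, put
$$N_j=2^j\cdot q2^{q+4}\ell n^{q-1},\qquad L_j=\lceil2^{3j/4}\rceil\ell\,.$$
Let $t$ be the least integer for which $N_t>2n^q$. Since $n$ is large, $t\ge1$ and $N_t\le4n^q$. For $0\le j<t$, let $F_j$ be the digraph given by Lemma~\ref{l:connector} for $N=N_j$ and $L=L_j$. The corresponding value of $p$ is at most $2^{-3jq/4}\le2^{-3j/2}$, so
\begin{equation}\label{eq:cost}
|E(F_j)|\le2\cdot2^{-3j/2}N_j^2=2^{-j/2}N_0N_{j+1}\,.
\end{equation}
Moreover, $L_j\le2\cdot2^{3j/4}\ell$. Thus, if $U$ and $W$ are the two sides of $F_j$, then every admissible labeling $\vp\colon V(F_j)\to Q_n$ satisfies
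\begin{equation}\label{eq:loss}
|\vp(U)\cap\vp(W)|\le q2^{q+1}2^{3j/4}\ell n^{q-1}=2^{-j/4}N_{j+1}/16\,.
\end{equation}

We define acyclic digraphs $G_0,\dots,G_t$, where $G_j$ has $N_j$ vertices. Let $G_0$ be a transitive tournament. To get $G_{j+1}$, take two disjoint copies of $G_j$ and add a copy of $F_j$ directed from the first of them to the second.

\begin{claim}\label{cl:labels}
For $0\le j\le t$, every admissible labeling $\vp\colon V(G_j)\to Q_n$ takes at least
$$\Big(1-\frac1{16}\sum_{i=0}^{j-1}2^{-i/4}\Big)N_j$$
distinct values.
\end{claim}

\begin{proof}
We use induction on $j$. Adjacent vertices get different labels, so the claim holds for $j=0$. Let $\vp$ be an admissible labeling of $G_{j+1}$, and let $U$ and $W$ be the vertex sets of the two copies of $G_j$. Then $\vp$ is admissible for each of these copies and for $F_j$, and it takes
$$|\vp(U)|+|\vp(W)|-|\vp(U)\cap\vp(W)|$$
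values. It remains to apply the induction hypothesis to the first two terms and \eqref{eq:loss} to the third.
\end{proof}

Since $\sum_{i\ge0}2^{-i/4}<8$, an admissible labeling of $G_t$ with values in $Q_n$ would take more than $N_t/2>|Q_n|$ values. So there is no such labeling and, by Fact~\ref{f:label}, $G_t\to(P_n)_q$.

Finally, $G_t$ consists of $N_t/N_0$ tournaments on $N_0$ vertices and, for each $j<t$, of $N_t/N_{j+1}$ copies of $F_j$. Thus, by \eqref{eq:cost},
$$|E(G_t)|\le N_tN_0\Big(\frac12+\sum_{j\ge0}2^{-j/2}\Big)\le4N_tN_0\le q2^{q+8}\ell n^{2q-1}=O\big(n^{2q-1}\lambda\big)\,,$$
which completes the proof.
\end{proof}

\section{Final remarks}\label{s:remarks}

The assumption $q\ge3$ in Theorems~\ref{thm:ori} and~\ref{thm:tour} is used only once, to sum the series $\sum L^{2-q}$ in Lemma~\ref{l:cells}. By the results of~\cite{BLS,LS}, the formula in Theorem~\ref{thm:ori} is valid for $q=2$ too.

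We have considered only the diagonal case. Balogh, Clemen, Heath, and Lavrov~\cite{BCHL} also studied the ordered size Ramsey number $\tilde r(P_r,P_s)$, where one looks for a red $P_r$ or a blue $P_s$. For $2\le r\le s$ they proved that it lies between $r^2s/8$ and $Cr^2s(\ln s)^3$. Theorem~\ref{thm:ord} improves their lower bound whenever $r$ is large, because
$$\tilde r(P_r,P_s)\ge\lfloor s/r\rfloor\,\tilde r_2(P_r)=\Omega\big(r^2s\sqrt{\ln r}\big)\,.$$
Indeed, let $k=\lfloor s/r\rfloor$ and $m=\tilde r_2(P_r)$, and let $G$ be an acyclic digraph with fewer than $km$ edges. Cut a topological order of $G$ greedily into maximal intervals which span fewer than $m$ edges. Each interval but the last spans, together with the next vertex, at least $m$ edges, and these sets of edges are disjoint. So there are at most $k$ intervals. Color each of them with no monochromatic $P_r$, and make all other edges blue. Then there is no red $P_r$, and every blue path has at most $kr\le s$ vertices.

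By Theorem~\ref{thm:ord}, this bound has the right order when $s=O(r)$. Our construction does not carry over directly to more unbalanced pairs, since subsets of a long and thin grid may have far fewer comparable pairs than Lemma~\ref{l:super} guarantees in a square one.

\begin{prob}
\leavevmode
\begin{enumerate}
\item[(i)] Find the order of magnitude of $\tilde r(P_r,P_s)$ when $s/r\to\infty$.
\item[(ii)] Decide whether $\tilde r_2(P_n)/\big(n^3\sqrt{\ln n}\big)$ tends to a limit.
\item[(iii)] Give explicit constructions which attain the upper bounds in Theorems~\ref{thm:ord} and~\ref{thm:ori}.
\end{enumerate}
\end{prob}

\end{document}
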